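\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Modulation approximation for the ILW equation]
{Modulation approximation for the intermediate long wave equation and for Euler vortex layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1995 Pelinovsky derived formally the intermediate nonlinear Schr\"odinger (INLS) equation for the envelopes of wave packets of the intermediate long wave equation. At infinite depth the derivation leads from the Benjamin--Ono equation to the defocusing continuum Calogero--Moser equation. We justify this approximation, with the optimal $L^2$ error, for smooth localized envelopes of any size and on any finite interval of the slow time. The usual cubic coefficient vanishes in this problem, so packets of amplitude $a$ have to be controlled for times of order $a^{-4}$. The data need not be prepared, but unless they carry the right mean flow, the initial envelope must be multiplied by an explicit nonlocal phase. Without this phase the approximation fails at leading order. We also derive the INLS equation from the two-dimensional Euler equations, for sufficiently long waves on a layer of constant vorticity. The proof combines normal-form transforms with modified energies built from a nonlinear difference quotient over one carrier wavelength.
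\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Long internal waves on a thin pycnocline next to a fluid layer of depth $\delta$ are described, in a suitable moving frame, by the intermediate long wave (ILW) equation \cite{KKD}
\begin{equation}\label{ILW}
\partial_tU+\partial_x\big(D\coth(\delta D)U+U^2\big)=0,\qquad D=-i\partial_x .
\end{equation}
Here $x\in\R$, and the real function $U(t,x)$ measures the displacement of the pycnocline. For $\delta=\infty$ we read $D\coth(\delta D)$ as $|D|$, which gives the Benjamin--Ono equation. Both equations have unique global solutions for data in $H^\infty=\bigcap_kH^k$ \cite{ABFS}. The Benjamin--Ono equation has been justified as a long wave limit of water waves with constant vorticity \cite{IRTW} and of two-layer flows \cite{Pa}. This paper concerns the next reduction, from long waves to the envelopes of wave packets.

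By scaling we may take the carrier wave number to be $1$. Let $0<\epsilon\ll1$ and $\delta=h/\epsilon$, where $h\in(0,\infty]$ is fixed, and consider
\begin{equation}\label{ansatz}
U\approx\epsilon^{1/2}A(T,X)e^{i(x-t)}+\cc,\qquad T=\epsilon^2t,\quad X=\epsilon(x-2t).
\end{equation}
Pelinovsky \cite{Pe} found by a multiple scale expansion that $A$ should solve the \emph{intermediate nonlinear Schr\"odinger} (INLS) equation
\begin{equation}\label{INLS}
i\partial_TA+\partial_X^2A=A\,(M-i\partial_X)|A|^2,\qquad M=D\coth(hD).
\end{equation}
For $h=\infty$ this is the defocusing version of the continuum Calogero--Moser equation studied in \cite{GL}, with no Hardy space constraint. Pelinovsky and Grimshaw constructed a spectral transform for \eqref{INLS} \cite{PG95} and extended the formal derivation to stratified fluids \cite{PG96}. The Cauchy problem has been studied in \cite{dM,dMP,CFL1,CFL2,Ha}. In particular, \eqref{INLS} has a unique global solution for every datum in $H^\infty$; see \cite{dM,dMP} and \cite[Section 1.1]{CFL1}, where $\overline{A}(T,-X)$ corresponds to the defocusing case $\beta=1$. To our knowledge, however, the passage from \eqref{ILW} to \eqref{INLS} has remained formal, even for $h=\infty$, and so has the derivation of \eqref{INLS} from any system of fluid equations.

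We consider initial data
\begin{equation}\label{data}
U(0,x)=\big(\epsilon^{1/2}A_0(\epsilon x)e^{ix}+\epsilon A_2(\epsilon x)e^{2ix}+\cc\big)+\epsilon\, b(\epsilon x).
\end{equation}
No relation between $A_0$, $A_2$ and the mean flow $b$ is assumed. Let $\gamma$ be any real primitive of $b-|A_0|^2$. Define the free long wave $W(T,y)$ and its potential $\Gamma(T,y)$ by
\begin{equation}\label{W}
\partial_TW+\partial_y(MW+W^2)=0,\quad W(0)=b-|A_0|^2,\quad
\Gamma=\gamma-\int_0^T(MW+W^2)\,dT',
\end{equation}
so that $\partial_y\Gamma=W$. Fix an even real $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi=1$ on $[-\frac14,\frac14]$. Our main result is as follows.

\begin{theorem}\label{T1}
Let $h\in(0,\infty]$, $T_0>0$, $A_0,A_2\in H^\infty\cap W^{1,1}(\R;\mathbb C)$ and $b\in H^\infty(\R;\R)$. Let $A$ solve \eqref{INLS} with
\begin{equation}\label{A0}
A(0)=e^{i\gamma}A_0 .
\end{equation}
There exist $C,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$ and $\delta=h/\epsilon$, the solution of \eqref{ILW}, \eqref{data} satisfies
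\begin{align}
\big\|U(t)-\epsilon^{1/2}\big(A(T,X)e^{i(x-t-\Gamma(T,\epsilon x))}+\cc\big)\big\|_{L^2_x}&\le C\epsilon^{1/2},\label{est1}\\
\big\|\chi(D)U(t)-\epsilon\big(|A(T,X)|^2+W(T,\epsilon x)\big)\big\|_{L^2_x}&\le C\epsilon\label{est2}
\end{align}
for all $0\le t\le T_0/\epsilon^2$.
\end{theorem}

The packet in \eqref{est1} has $L^2$ norm of order one. The exponent $1/2$ is optimal, because by \eqref{est2} this is in general the size of the mean flow. If $b=|A_0|^2$, we may take $\gamma=\Gamma=W=0$, and \eqref{est1} is exactly Pelinovsky's approximation. Otherwise the packet crosses the long wave $W$ during an initial layer and keeps a phase shift of order one. The shift is present even for a pure wave packet.

\begin{corollary}\label{C1}
In Theorem \ref{T1} let $b=A_2=0$ and $A_0\ne0$. At each fixed $T>0$, \eqref{ansatz} holds with an $L^2$ error $o(1)$ as $\epsilon\to0$ for the solution of \eqref{INLS} with
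\[
A(0,X)=A_0(X)\exp\Big(i\int_X^\infty|A_0|^2\Big).
\]
For the solutions with $A(0)=e^{i\vartheta}A_0$, $\vartheta\in\R$, the error stays bounded away from zero, uniformly in $\vartheta$.
\end{corollary}

The proof tolerates a small forcing term, and this lets us reach the Euler equations. Consider an ideal fluid in $\R\times(0,\mathsf H)$, $1<\mathsf H\le\infty$, with velocity $(\psi_y,-\psi_x)$ and a layer of constant vorticity along the lower wall, as in \cite{Pu}. The Euler equations say that the edge $y=1+\eta(t,x)$ of the layer moves with the fluid:
\begin{equation}\label{Euler}
\psi_{xx}+\psi_{yy}=\mathbf 1_{\{y<1+\eta\}},\qquad
\partial_t\eta+\partial_x\big[\psi(t,x,1+\eta(t,x))\big]=0 .
\end{equation}
The flat layer has stream function $\psi_0=y^2/2$ for $y\le1$ and $\psi_0=y-1/2$ for $y\ge1$. The difference $\psi-\psi_0$ is given by the Dirichlet Green function of the channel.

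\begin{theorem}\label{T2}
There is an absolute constant $p$ with the following property. Under the assumptions of Theorem \ref{T1} there exist $C,\epsilon_0>0$ such that, if
\[
0<\epsilon<\epsilon_0,\qquad 0<\kappa\le\epsilon^p,\qquad \mathsf H=h/(\kappa\epsilon),
\]
then \eqref{Euler} has a solution $\eta\in C([0,T_0/(\kappa\epsilon)^2];H^\infty)$ of the form $\eta(t,x)=-2\kappa U(\kappa^2t,\kappa x)$, where $U$ satisfies \eqref{data}, \eqref{est1} and \eqref{est2}.
\end{theorem}

Our $p$ is large and we have not tried to reduce it. In particular, we do not treat the regime $\kappa\sim\epsilon$, in which an additional local cubic term is expected \cite{PG96}.

Let us compare these results with earlier work on modulation equations. The cubic NLS approximation was justified in \cite{KSM} in the absence of quadratic terms, and in \cite{Ka} for nonresonant quadratic terms. For the KdV equation Schneider \cite{Sc} used the Miura transform. For water waves we refer to \cite{TW,DSW}. When a normal-form transform \cite{Sh} loses derivatives, it can be inserted into the energy instead of being performed. This idea of Hunter, Ifrim, Tataru and Wong \cite{HITW} was applied to modulation problems in \cite{Du,LP}, and we use it in Lemma \ref{Lstab}. These approximation results follow packets of amplitude $a$ for times of order $a^{-2}$. The time $a^{-4}$ occurs in \cite{HS}, for the derivative NLS approximation of an equation with cubic nonlinearity. Three difficulties arise in our problem.

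The first is the length of the time interval. Here $a=\epsilon^{1/2}$, so the quadratic, cubic and quartic interactions all act faster than the modulation, and all of them contain a derivative. We treat them together. Let $L$ be the Lax operator of the Benjamin--Ono equation and let $\ell$ be the carrier wavelength. Then $e^{i\ell L}-1$ is a nonlinear version of the difference over one wavelength. It acts as a slow derivative on every harmonic at once, and its powers give modified energies. The Lax pair goes back to \cite{BK,Na}, and the identities in Lemma \ref{Llax} are known in the unforced case \cite{GK,KLV}. It has been applied before to perturbations of the Benjamin--Ono equation \cite{CFLOP,GaL}. We do not use the integrability of \eqref{ILW} for $\delta<\infty$, nor that of \eqref{INLS}.

The second is that the nonlinearity of \eqref{INLS} is only what remains after larger cubic terms have cancelled. A variant of Tao's gauge transform \cite{Ta} carries out this cancellation exactly (Lemma \ref{Lgauge}).

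The third is the resonance between the packet and the wave numbers near zero. The phase of the packet responds to the \emph{primitive} of the mean flow, which Sobolev bounds do not control. We use the local conservation of momentum as a normal-form transform for the low frequencies, because it keeps the divergence form up to a small integrable source. The remaining interactions are between waves of different group velocities, and they are small by local smoothing.

\medskip
\textbf{Notations.} We write $\|\cdot\|$ for the $L^2(\R)$ norm, $|f|_*=\|\widehat f\|_{L^1}$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. The projections onto positive and negative frequencies are $\Pi$ and $\Pi_-$. The Toeplitz operator $\cT_af=\Pi(af)$ acts on $\Pi L^2$. Implicit constants may depend on the data, $h$ and $T_0$, but not on $\epsilon$ or $\kappa$. We use the elementary bound
\begin{equation}\label{comm}
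\|[\varsigma(D),a]f\|\lesssim\|\varsigma'\|_{L^\infty}|a_x|_*\|f\| .
\end{equation}

\textbf{Organization.} Section 2 recalls the formal derivation and states the approximation result for a forced equation. Section 3 introduces the function spaces. Section 4 proves uniform bounds by modified energies. Section 5 derives the equations for the envelope and the mean flow. Section 6 estimates the error and proves Theorem \ref{T1} and Corollary \ref{C1}. Section 7 proves Theorem \ref{T2}.

\section{\textbf{Formal INLS approximation}}

Put $N=1/\epsilon$ and $u(t,x)=NU(N^2t,Nx)$. From now on $(t,x)$ are the slow variables, and
\[
\theta=Nx-N^2t,\qquad X=x-2Nt .
\]
The problem \eqref{ILW}, \eqref{data} becomes the case $\cR=0$ of
\begin{equation}\label{eq}
\begin{gathered}
u_t+\partial_x(Mu+u^2)=\partial_x\cR,\\
u(0)=\big(N^{1/2}A_0e^{iNx}+A_2e^{2iNx}+\cc\big)+b .
\end{gathered}
\end{equation}

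We first recall the formal computation, which is not used in the proofs. Insert
\[
u=a_0+\big(N^{1/2}Ae^{i\theta}+a_2e^{2i\theta}+N^{-1/2}a_3e^{3i\theta}+\dots+\cc\big),
\]
with coefficients depending on $(t,X)$, and write $\rho=|A|^2$, $\mathfrak j=\im(\overline AA_X)$. The harmonics $2$, $3$ and $0$ give
\[
a_2\approx-A^2-iN^{-1}AA_X,\qquad a_3\approx A^3,\qquad a_0\approx\rho+N^{-1}n,
\]
where $2n_X=\rho_t+(M\rho+3\rho^2)_X$. The first harmonic gives
\[
A_t-iA_{XX}\approx-2iN\big(a_0A+a_2\overline A+N^{-1}a_3\overline{a_2}\big)\approx-2i(n-\rho^2)A-2\rho A_X ,
\]
where the terms of order $N$ have cancelled. Hence $\rho_t=-(2\mathfrak j+\rho^2)_X$ and $2n=M\rho-2\mathfrak j+2\rho^2$. Since $2\rho A_X=(\rho_X+2i\mathfrak j)A$, we arrive at \eqref{INLS}.

Both theorems will follow from the next statement.

\begin{proposition}\label{P}
There is an absolute integer $s\ge4$ with the following property. Under the assumptions of Theorem \ref{T1} there exist $C,N_0$ such that, if $N\ge N_0$, $0<t_*\le T_0$, and the real functions $u,\cR\in C([0,t_*];H^\infty)$ satisfy \eqref{eq} and
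\begin{equation}\label{force}
\sup_{[0,t_*]}\|\cR\|_{H^s}\le N^{-1/2},
\end{equation}
then on $[0,t_*]$
\begin{gather}
\big\|u-N^{1/2}\big(A(t,X)e^{i(\theta-\Gamma(t,x))}+\cc\big)\big\|\le C,\label{P1}\\
\big\|\chi(D/N)u-|A(t,X)|^2-W(t,x)\big\|\le CN^{-1/2},\qquad \|u\|_{H^4}\le CN^{9/2}.\label{P2}
\end{gather}
\end{proposition}

Sections 3--6 prove this proposition. They use only that $M=|D|+m(D)$ with $m$ real, even and rapidly decreasing, and that $A$ and $W$ are smooth on $[0,T_0]$. In our case $m(\xi)=2|\xi|/(e^{2h|\xi|}-1)$. We argue as if \eqref{force} held for every $s$. The derivation of \eqref{P1}--\eqref{P2} involves finitely many norms, whose orders do not depend on the data, and this fixes $s$.

\section{\textbf{Function spaces and frequency projections}}

Let $d(\xi)=\operatorname{dist}(\xi,N\mathbb Z)$ and define, for integers $j,k\ge0$,
\[
\|f\|_{j,k}=\big\|\langle d(\xi)\rangle^j\langle\xi/N\rangle^k\widehat f\,\big\|,\qquad \|f\|_j=\|f\|_{j,0}.
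\]
Thus $j$ counts derivatives of the envelopes and $k$ measures the decay of the harmonics. Put
\[
\ell=2\pi/N,\qquad \Delta_0=\ell^{-1}(e^{i\ell D}-1),\qquad \Lambda_0=D/N .
\]
The symbol of the difference quotient $\Delta_0$ has modulus comparable to $d(\xi)$. Hence
\begin{equation}\label{equiv}
\|f\|_{j,k}\simeq\sum_{j'\le j,\ k'\le k}\|\Delta_0^{j'}\Lambda_0^{k'}f\| .
\end{equation}

\begin{lemma}\label{Lprod}
Uniformly in $N\ge1$,
\begin{gather}
|f|_*\lesssim\|f\|_{0,1}^{1/2}\|f\|_{1,1}^{1/2},\qquad \|fg\|\lesssim\|f\|_{0,1}\|g\|_{1},\label{pr1}\\
\|fg\|_j\lesssim|f|_*\|g\|_j+\|f\|_j|g|_*,\label{pr2}\\
\|fg\|_{j',k'}\lesssim\|f\|_{j,k}\|g\|_{j',k'}\qquad(j,k\ge1,\ 0\le j'\le j,\ 0\le k'\le k).\label{pr3}
\end{gather}
\end{lemma}

\begin{proof}
On $I_n=\{|\xi-nN|\le N/2\}$ we have $\|\widehat f\|_{L^1(I_n)}^2\lesssim\|\widehat f\|_{L^2(I_n)}\|\langle d\rangle\widehat f\|_{L^2(I_n)}$. Summation in $n$, with $\sum\langle n\rangle^{-2}<\infty$, gives the first bound in \eqref{pr1}. The second follows from the Cauchy--Schwarz inequality and
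\[
\sup_\xi\int\langle(\xi-\xi')/N\rangle^{-2}\langle d(\xi')\rangle^{-2}d\xi'\lesssim1 .
\]
Since $d$ is subadditive, each of the two weights can be placed on one factor of the convolution $|\widehat f|*|\widehat g|$. Young's inequality then gives \eqref{pr2}. For \eqref{pr3}, use the first bound in \eqref{pr1} when the weights fall on the same factor, and the second when they fall on different factors.
\end{proof}

All functions below depend on $N$ and $t\in[0,t_*]$, and all bounds are uniform in these parameters. For a power $\lambda$ of $N$ we write $f=\cO(\lambda)$ if $\|f\|_{j,k}\lesssim_{j,k}\lambda$ for all $j,k$. We say that $f$ has \emph{type $n$} if $e^{-inNx}f$ is bounded in every $H^k$. We call $f$ \emph{slow} if it is bounded in every $W^{k,\infty}$. Let
\[
P_n=\chi(D/N-n).
\]
The following rules will be used without further mention.
\begin{enumerate}
\item[(a)] $\cO(\lambda)\cO(\lambda')=\cO(\lambda\lambda')$ and $\partial_x\cO(\lambda)=\cO(N\lambda)$. Bounded Fourier multipliers and slow factors preserve $\cO(\lambda)$ and types.
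\item[(b)] A function of type $n$ is $\cO(1)$. Types add under multiplication, and $D-nN$ preserves type $n$. If $f=\cO(\lambda)$, then $\lambda^{-1}P_nf$ has type $n$. If in addition $f$ has type $n$, then so does $\lambda^{-1}f$.
\item[(c)] If $a$ has type $n$, then $P_{n'}a=\delta_{nn'}a+\cO(N^{-\infty})$. If $a$ has type $n$, or $a$ is slow and $n=0$, then for $f=\cO(\lambda)$
\[
P_{n'}(af)=aP_{n'-n}f+\cO(N^{-\infty}).
\]
\end{enumerate}
Rules (a) and (b) follow from the definitions, \eqref{pr3}, and the Leibniz rule in \eqref{equiv}. For (c), cut $\widehat a$ off to $|\xi-nN|\le N/8$ and $\widehat f$ to $d(\xi)\le N/8$. This costs $\cO(N^{-\infty})$, and the identities then hold exactly.

\section{\textbf{Modified energies and uniform estimates}}

Until the end of the proof of Proposition \ref{P} we make the bootstrap assumption
\begin{equation}\label{boot}
|u(t)|_*\le C_*N^{1/2}\qquad(0\le t\le t_*).
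\end{equation}
The constant $C_*$ is chosen in Section 6, and implicit constants may depend on it. Put
\[
w=\Pi u,\qquad G=\cR-m(D)u,\qquad g=G_x .
\]
Then $u=w+\overline w$ and
\begin{equation}\label{BO}
u_t+\partial_x(|D|u+u^2)=g .
\end{equation}

\subsection{\textbf{Structural identities}}
On $\Pi L^2$ define
\[
L=D+\cT_u,\qquad B=-i\big(D^2+2\cT_wD+2D\cT_{\overline w}\big),\qquad \cD=\partial_t-B .
\]
The operator $L$ is self-adjoint and $B$ is skew-symmetric on $\Pi H^\infty$. Therefore
\begin{equation}\label{L2}
\|f(t)\|\le\|f(0)\|+\int_0^t\|\cD f\|\,dt' .
\end{equation}

\begin{lemma}\label{Llax}
We have $\cD w=\Pi g$ and $[\cD,L]=\cT_g$.
\end{lemma}

\begin{proof}
The first identity is the projection of \eqref{BO}. For the second, note that $B+iL^2=i(\cT_{|D|u}+\cT_u^2)$. Using $[D,\cT_a]=\cT_{Da}$, we find
\[
[B,L]=-\cT_{\partial_x|D|u}-2i\big(\cT_{D\overline w}\cT_u+\cT_u\cT_{Dw}\big).
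\]
The last bracket equals $\cT_{uDu}$, since $Dw$ has positive and $D\overline w$ has negative frequencies. Thus $[B,L]=-\cT_{\partial_x(|D|u+u^2)}$, and \eqref{BO} gives the claim.
\end{proof}

We replace $\Delta_0$ and $\Lambda_0$ by
\[
\Delta=\ell^{-1}(e^{i\ell L}-1),\qquad \Lambda=L/N .
\]
By Lemma \ref{Llax} and Duhamel's formula,
\begin{equation}\label{commD}
[\cD,\Delta]=\frac i\ell\int_0^\ell e^{i\tau L}\cT_g\,e^{i(\ell-\tau)L}d\tau,\qquad [\cD,\Lambda]=N^{-1}\cT_g .
\end{equation}
To compare $\Delta$ with $\Delta_0$ we use the Dyson series
\[
e^{i\tau L}=e^{i\tau D}\sum_{n\ge0}i^n\int_{\tau>\tau_1>\dots>\tau_n>0}\cT_{u(\cdot-\tau_1)}\cdots\cT_{u(\cdot-\tau_n)}\,d\tau_1\cdots d\tau_n .
\]
Suppose that $\cT_u$ has norm $\lesssim N^{1/2}$ with respect to $\|\cdot\|_j$. For $0\le\tau\le\ell$ the $n$th term then has norm at most $(CN^{-1/2})^n/n!$. So $e^{i\tau L}$ is uniformly bounded, and
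\begin{equation}\label{dyson}
\|(\Delta-\Delta_0)f\|_j\lesssim\|u^\sharp f\|_j+\|f\|_j,\qquad u^\sharp=\frac1\ell\int_0^\ell u(\cdot-\tau)\,d\tau .
\end{equation}
The large oscillating part of $u$ is absent from the average $u^\sharp$. Indeed, the symbol of the average is bounded by $C\langle\xi/N\rangle^{-1}\big||\xi|/N-1\big|$, so that
\begin{equation}\label{avg}
\|u^\sharp\|_{j,1}\lesssim\|(\Lambda_0-1)w\|_j .
\end{equation}

\subsection{\textbf{Control of the harmonics}}
Define
\[
f_1=(\Lambda-1)w,\qquad f_2=\Lambda f_1,\qquad f_3=(\Lambda-2)f_2 ,
\]
and
\[
q=N^{-1/2}P_1u,\qquad u_0=P_0u,\qquad u_2=P_2u,\qquad v=u_2+q^2 .
\]
Here $v$ is the part of the second harmonic that is not bound to the packet.

\begin{proposition}\label{Pbound}
Under \eqref{boot}, the functions $G,u_0,q,u_2$ have types $0,0,1,2$, respectively. Moreover,
\begin{gather}
w=N^{1/2}q+\Pi u_0+u_2+r,\quad r=\cO(N^{-1/2}),\quad P_nr=\cO(N^{-\infty})\ \ (n\le2),\label{struct}\\
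f_2=2v+\cO(N^{-1/2}),\qquad \cD f_2=\cO(N^{-1/2}).\label{f2}
\end{gather}
\end{proposition}

\begin{proof}
At $t=0$ we have $w=\cO(N^{1/2})$ and
\[
f_1=\Pi(|A_0|^2-b)+(A_2+A_0^2)e^{2iNx}+\cO(N^{-1/2}).
\]
Hence $f_1(0)=\cO(1)$ and $f_3(0)=\cO(N^{-1/2})$. Put
\[
\alpha_j=N^{-1/2}\|w\|_j,\qquad\beta_j=\|(\Lambda_0-1)w\|_j .
\]
By Lemma \ref{Llax},
\begin{equation}\label{f1}
f_1=(\Lambda_0-1)w+N^{-1}\Pi(uw),\qquad \cD f_1=(\Lambda-1)\Pi g+N^{-1}\cT_gw .
\end{equation}
Therefore \eqref{pr2} and \eqref{boot} give
\begin{equation}\label{f1b}
\|f_1-(\Lambda_0-1)w\|_j\lesssim\alpha_j,\qquad \|\cD f_1\|_j\lesssim(1+\alpha_j)\|g\|_{H^{j+1}} .
\end{equation}

\emph{Step 1: $j=0$.} The $L^2$ estimate for \eqref{eq} gives $\alpha_0\lesssim1$. For $\xi\ge0$ we have $\langle\xi\rangle^k|m(\xi)|\lesssim|\xi/N-1|+N^{-1}$, so $\|G\|_{H^k}\lesssim1+\beta_0$ for every $k$. Thus $\|\cD f_1\|\lesssim1+\|f_1\|$. By \eqref{L2} and Gronwall's inequality, $\|f_1\|+\beta_0\lesssim1$. In particular $G$ and $g$ have type $0$.

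\emph{Step 2: $j=1$.} By \eqref{boot}, the bound \eqref{dyson} holds in $L^2$. By \eqref{avg}, $\|u^\sharp\|_{0,1}\lesssim1$, and then \eqref{pr1} gives $\|\Delta f\|\lesssim\|f\|_1$. Applying \eqref{L2} to $\Delta f$ and using \eqref{commD}, we obtain
\[
\|\Delta f(t)\|\lesssim\|f(0)\|_1+\int_0^t\big(\|\cD f\|_1+\|f\|\big)dt' .
\]
For $f=w$ this gives $\|\Delta w\|\lesssim N^{1/2}$. Since $\|u^\sharp w\|\lesssim\|u^\sharp\|\,|w|_*\lesssim N^{1/2}$, \eqref{dyson} yields $\alpha_1\lesssim1$. Next take $f=f_1$. By \eqref{f1b} we get $\|\Delta f_1\|\lesssim1$, and hence
\[
\beta_1\lesssim1+\|\Delta_0f_1\|\lesssim1+|u^\sharp|_*\lesssim1+\beta_1^{1/2}.
\]
The last inequality follows from \eqref{pr1} and \eqref{avg}. So $\beta_1\lesssim1$.

\emph{Step 3: induction on $j$.} Suppose that $\alpha_j+\beta_j\lesssim1$ for some $j\ge1$. Then $\|u\|_{j,1}\lesssim N^{1/2}$ and $\|u^\sharp\|_{j,1}\lesssim1$. By \eqref{pr3}, \eqref{dyson} and \eqref{commD}, the operators $\Delta-\Delta_0$ and $[\cD,\Delta]$ are uniformly bounded with respect to $\|\cdot\|_{j'}$ for $j'\le j$. In particular $\|f\|_{j'+1}\simeq\|\Delta f\|_{j'}+\|f\|_{j'}$ for $j'\le j$. Hence the modified energy
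\[
\mathcal E_{j+1}(f)=\sum_{j'\le j+1}\|\Delta^{j'}f\|
\]
is equivalent to $\|f\|_{j+1}$. Also $\|[\cD,\Delta^{j'}]f\|\lesssim\|f\|_j$ for $j'\le j+1$. From \eqref{L2} and Gronwall's inequality,
\begin{equation}\label{lin}
\|f(t)\|_{j+1}\lesssim\|f(0)\|_{j+1}+\int_0^t\|\cD f\|_{j+1}\,dt' .
\end{equation}
Taking $f=w$ gives $\alpha_{j+1}\lesssim1$. Taking $f=f_1$ and using \eqref{f1b} then gives $\beta_{j+1}\lesssim1$.

\emph{Step 4: induction on $k$.} Suppose that $\|u\|_{j,k}\lesssim N^{1/2}$ for all $j$, as we now know for $k=1$. By \eqref{pr3}, the operators $\Lambda-\Lambda_0=N^{-1}\cT_u$ and $[\cD,\Lambda]$ have norm $\lesssim N^{-1/2}$ with respect to $\|\cdot\|_{j,k'}$ for $k'\le k$. Thus $\sum_{k'\le k+1}\|\Lambda^{k'}f\|_j\simeq\|f\|_{j,k+1}$. Applying \eqref{lin} to the functions $\Lambda^{k'}f$ and using Gronwall's inequality, we see that \eqref{lin} holds in the norms $\|\cdot\|_{j,k+1}$. The choice $f=w$ completes the induction. Consequently $u=\cO(N^{1/2})$, and \eqref{lin} holds in every norm $\|\cdot\|_{j,k}$ with $j\ge2$.

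\emph{Step 5: conclusion.} Since $g$ has type $0$, we have $\Lambda\Pi g=\cO(N^{-1/2})$. By \eqref{f1}, $\cD f_1=-\Pi g+\cO(N^{-1/2})$, and so $f_1=\cO(1)$. By \eqref{commD}, $\cD f_2$ and $\cD f_3$ are $\cO(N^{-1/2})$, and so $f_3=\cO(N^{-1/2})$.

Now \eqref{f1} gives $(\Lambda_0-1)w=\cO(1)$, and therefore $w=N^{1/2}q+\cO(1)$. This proves the assertions on types, and it shows that
\begin{equation}\label{f1c}
f_1=(\Lambda_0-1)w+q^2+\Pi|q|^2+\cO(N^{-1/2}).
\end{equation}
The operator $\Lambda_0(\Lambda_0-2)$ maps functions of type $0$ or $2$ to $\cO(N^{-1})$. Hence
\[
\Lambda_0(\Lambda_0-1)(\Lambda_0-2)w=f_3+\cO(N^{-1/2})=\cO(N^{-1/2}).
\]
This gives \eqref{struct} with $r=(1-P_0-P_1-P_2)w$; note that for $n\le2$ the spectrum of $P_nr$ lies in $\{d(\xi)\ge N/4\}$. Inserting \eqref{struct} into \eqref{f1c} and applying $\Lambda$ gives \eqref{f2}.
\end{proof}

\section{\textbf{Normal-form transforms}}

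\subsection{\textbf{The transform for the envelope}}
By \eqref{BO} there is a unique real function $F$ with
\begin{equation}\label{F}
F_x=u,\qquad F_t=-|D|u-u^2+G,\qquad F(0,0)=\gamma(0)-\int_0^\infty|A_0|^2 .
\end{equation}
Let $\phi=e^{iF}$ and $\phi_0=e^{iP_0F}$. The function $\phi_0$ is slow, because $\partial_xP_0F=u_0$.

\begin{lemma}\label{Lgauge}
For $f\in C^1([0,t_*];\Pi H^\infty)$,
\[
(\partial_t-i\partial_x^2)(\phi f)=\phi\big(2\partial_x\Pi_-(\overline wf)+iGf+\cD f\big).
\]
\end{lemma}

\begin{proof}
By \eqref{F}, $(\partial_t-i\partial_x^2)\phi=\phi\,(2\overline w_x+iG)$. Moreover $-2i\phi_xf_x=2\phi uf_x$, and
\[
(\partial_t-i\partial_x^2)f=-2wf_x-2\partial_x\Pi(\overline wf)+\cD f .
\]
Add the three contributions.
\end{proof}

The new unknowns are
\[
Y=N^{-1/2}P_1(\phi w),\qquad V=\tfrac12P_2(\phi f_2),\qquad Z=P_0\Big(u-\frac{u^2}{2N}\Big).
\]
From \eqref{struct} and rule (c),
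\begin{equation}\label{u2}
P_0(u^2)=2N|q|^2+u_0^2+2|u_2|^2+\cO(N^{-1/2}),\qquad Z=u_0-|q|^2+\cO(N^{-1}).
\end{equation}
We also introduce the skew-adjoint operator
\[
\cA=\partial_x-iM=2\partial_x\Pi_--im(D).
\]

\begin{lemma}\label{Lenv}
The functions $Y$ and $V$ have types $1$ and $2$, and
\begin{gather}
Y=\phi_0q+\cO(N^{-1/2}),\qquad V=\phi_0v+\cO(N^{-1/2}),\label{YV}\\
(\partial_t-i\partial_x^2)Y=Y\cA|Y|^2-iY\,m(D)Z+E_1+\cO(N^{-1/2}),\label{Yeq}\\
(\partial_t-i\partial_x^2)V=\cO(1).\label{Veq}
\end{gather}
Here $E_1=\cO(1)$, and $|E_1|\lesssim|V||Y|$ pointwise.
\end{lemma}

\begin{proof}
By \eqref{struct},
\[
i(1-P_0)F=D^{-1}(1-P_0)u=N^{-1/2}(q-\overline q)+\frac{u_2-\overline{u_2}}{2N}+\cO(N^{-3/2}).
\]
We expand the exponential using \eqref{pr3} and obtain
\begin{equation}\label{phi}
\phi=\phi_0\Big(1+\frac{q-\overline q}{N^{1/2}}+\frac{v-2|q|^2+\overline q^2-\overline{u_2}}{2N}\Big)+\cO(N^{-3/2}).
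\end{equation}
With \eqref{struct} and \eqref{f2}, this proves \eqref{YV}.

Let $Q=\cO(\lambda)$ have only negative frequencies, so that $P_nQ=0$ for $n\ge1$. By \eqref{phi} and rule (c),
\begin{equation}\label{sel}
\begin{aligned}
P_1(\phi Q)&=\phi_0\Big(N^{-1/2}qP_0Q+\frac{v}{2N}P_{-1}Q\Big)+\cO(\lambda N^{-3/2}),\\
P_2(\phi Q)&=\cO(\lambda N^{-1}).
\end{aligned}
\end{equation}

First take $Q=\partial_x\Pi_-|w|^2$. Since
\[
|w|^2=N|q|^2+2N^{1/2}\re\big(\overline q(\Pi u_0+u_2)\big)+\cO(1),
\]
we have $Q=\cO(N^{3/2})$ and
\[
P_0Q=N\partial_x\Pi_-|q|^2+\cO(N^{1/2}),\qquad
P_{-1}Q=-iN^{3/2}(q\overline{u_2}+\overline q\,\Pi u_0)+\cO(N).
\]
Lemma \ref{Lgauge} with $f=w$, together with $G=-m(D)u_0+\cO(N^{-1/2})$ and $\cD w=\cO(1)$, gives
\[
(\partial_t-i\partial_x^2)Y=\phi_0q\big(2\partial_x\Pi_-|q|^2-im(D)u_0\big)-i\phi_0v\,(q\overline{u_2}+\overline q\,\Pi u_0)+\cO(N^{-1/2}).
\]
By \eqref{YV} and rule (b), $N^{1/2}(|q|^2-|Y|^2)$ has type $0$. Using \eqref{u2}, we get \eqref{Yeq} with
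\[
E_1=-iV\big(\overline{\phi_0}Y\overline{u_2}+\phi_0\overline Y\,\Pi u_0\big).
\]

Next take $Q=\partial_x\Pi_-(\overline wf_2)$. We have $\overline wf_2=2N^{1/2}\overline qv+\cO(1)$, and $\overline qv$ has type $1$. So $Q=\cO(N)$. Now \eqref{Veq} follows from Lemma \ref{Lgauge}, \eqref{sel} and \eqref{f2}.
\end{proof}

The waves $Z$, $Y$ and $V$ travel with velocities close to $0$, $2N$ and $4N$. The next lemma uses this.

\begin{lemma}\label{Lkato}
For every $k\ge0$,
\begin{gather}
\sup_x\int_0^{t_*}\big(|Y(t,x)|^2+|V(t,x+2Nt)|^2\big)dt\lesssim N^{-1},\label{k1}\\
\sup_x\int_0^{t_*}\big(|(D-N)^kq|^2+|(D-2N)^ku_2|^2\big)(t,x)\,dt\lesssim N^{-1}.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
We use the local smoothing estimate of \cite{KPV}. If $\widehat f$ is supported in $\{2\xi-c\ge N\}$, then the substitution $\xi\mapsto\xi^2-c\xi$ and Plancherel's theorem in $t$ give
\[
\int_\R|(e^{it\partial_x^2}f)(x+ct)|^2dt\lesssim N^{-1}\|f\|^2 .
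\]
By Duhamel's formula, Minkowski's inequality and \eqref{Yeq}--\eqref{Veq}, the bound $CN^{-1}$ holds on $[0,t_*]$ for $(D-N)^kY$ with $c=0$, and for $(D-2N)^kV$ with $c\in\{0,2N\}$. This proves \eqref{k1}. It also proves \eqref{k2}, because $N^{1/2}(q-\overline{\phi_0}Y)$ has type $1$ and $N^{1/2}(u_2+q^2-\overline{\phi_0}V)$ has type $2$.
\end{proof}

\subsection{\textbf{The transform for the mean flow}}

\begin{lemma}\label{Lmean}
On $[0,t_*]$,
\[
\|Z-W\|_{H^2}+\Big\|P_0F+\int_x^\infty|q|^2-\Gamma\Big\|_{L^\infty}\lesssim N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{BO} by $u$ and use $u\,\partial_x|D|u=2\partial_x\im(\overline ww_x)+2\im(ww_{xx})$. This gives $Z_t+J_x=\sigma$, where
\begin{align*}
J&=P_0\Big(|D|u-G+u^2-2\re(\overline w\Lambda_0w)-\frac{2u^3}{3N}\Big),\\
\sigma&=N^{-1}P_0\big(2\im(ww_{xx})-ug\big).
\end{align*}
Only the frequencies of $w$ in $[0,N/2]$ contribute to $P_0(ww_{xx})$, and this part of $w$ has type $0$. Hence $\|\sigma\|_{L^1}+\|\sigma\|_{H^k}\lesssim N^{-1/2}$. By \eqref{F} and the same computation, the primitive
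\[
\zeta=P_0F+\frac1{2N}\int_x^\infty P_0(u^2)
\]
of $Z$ satisfies $\zeta_t=-J-\int_x^\infty\sigma$.

From \eqref{struct} and rule (c),
\begin{align*}
P_0(\overline w\Lambda_0w)&=N|q|^2+\overline q(D-N)q+2|u_2|^2+\cO(N^{-1/2}),\\
N^{-1}P_0(u^3)&=6|q|^2u_0+6\re(\overline q^2u_2)+\cO(N^{-1/2}).
\end{align*}
Combining these with \eqref{u2}, we see that the terms of order $N$ in $J$ cancel. What remains is
\begin{equation}\label{J}
J=MZ+Z^2+M|q|^2+J_1+N^{-1/2}J_2 ,
\end{equation}
where $J_2$ has type $0$ and
\[
J_1=|q|^2\big(2Z+|q|^2-4u_0\big)-2|u_2|^2-2\re\big(\overline q(D-N)q\big)-4\re(\overline q^2u_2).
\]
Each term of $J_1$ contains at least two factors from $q,u_2$ and their conjugates. So, pointwise,
\[
|\partial_x^kJ_1|+\big|\partial_x^k|q|^2\big|\lesssim\sum_{k'\le k+1}\big(|(D-N)^{k'}q|^2+|(D-2N)^{k'}u_2|^2\big).
\]
The time integral of the right side is bounded in $L^1_x$. By \eqref{k2} it is $\lesssim N^{-1}$ in $L^\infty_x$, and therefore it is $\lesssim N^{-1/2}$ in $L^2_x$. Thus
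\[
S=\int_0^t(M|q|^2+J_1)\,dt'\quad\text{satisfies}\quad\|S\|_{H^k}\lesssim N^{-1/2}\quad\text{for all }k .
\]

By \eqref{W} and \eqref{J}, the function $z=Z+S_x-W$ solves
\[
z_t+\partial_x\big(Mz+(Z+W)z\big)=\partial_x\big(MS_x+(Z+W)S_x-N^{-1/2}J_2\big)+\sigma .
\]
The right side and $z(0)$ are $\lesssim N^{-1/2}$ in $H^2$, and $Z+W$ has type $0$. The standard $H^2$ energy estimate gives $\|z\|_{H^2}\lesssim N^{-1/2}$, which proves the first assertion. It follows that
\begin{equation}\label{zt}
\|\partial_t(\zeta+S-\Gamma)\|_{L^\infty}\lesssim N^{-1/2}.
\end{equation}

Next, $\|u^2-N(q+\overline q)^2\|_{L^1}\lesssim N^{1/2}$ and $P_0(q^2)=0$. Also $\|(1-P_0)|q|^2\|_{L^1}\lesssim N^{-1}\|\partial_x|q|^2\|_{L^1}\lesssim N^{-1}$. Hence
\begin{equation}\label{zq}
\Big\|\zeta-P_0F-\int_x^\infty|q|^2\Big\|_{L^\infty}\lesssim N^{-1/2}.
\end{equation}
Since $A_0,A_2\in W^{1,1}$, an integration by parts gives $|F(0,x)-F(0,0)-\int_0^xb|\lesssim N^{-1/2}$. Moreover $(1-P_0)F$ and $q(0)-A_0e^{iNx}$ are $\cO(N^{-1/2})$. With the choice of $F(0,0)$ in \eqref{F}, these facts and \eqref{zq} give $\|\zeta(0)-\gamma\|_{L^\infty}\lesssim N^{-1/2}$. The second assertion now follows from \eqref{zt} and \eqref{zq}.
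\end{proof}

\section{\textbf{Estimate of the error}}

\subsection{\textbf{A modified energy for the difference}}
The difference of two solutions of the limit equation loses one derivative. We remove the loss by a normal-form correction of the energy.

\begin{lemma}\label{Lstab}
Let $Y_1,Y_2$ have norm at most $K$ in $C([0,t_*];H^3)\cap C^1([0,t_*];H^1)$, where $t_*\le T_0$. Suppose that
\[
(\partial_t-i\partial_x^2)Y_1=Y_1\cA|Y_1|^2+E,\qquad(\partial_t-i\partial_x^2)Y_2=Y_2\cA|Y_2|^2 .
\]
Then for all $t,t_0\in[0,t_*]$,
\[
\|(Y_1-Y_2)(t)\|\le C(K,T_0)\Big(\|(Y_1-Y_2)(t_0)\|+\int_0^{t_*}\|E\|\,dt'\Big).
\]
\end{lemma}

\begin{proof}
Let $e=Y_1-Y_2$ and $a=Y_1Y_2$. Then
\begin{equation}\label{e}
e_t-ie_{xx}=Y_1\cA(\overline{Y_1}e)+Y_1\cA(Y_2\overline e)+e\,\cA|Y_2|^2+E .
\end{equation}
Write $\equiv$ for equality up to terms bounded by $C(\|e\|^2+\|e\|\|E\|)$. The first term on the right of \eqref{e} does not contribute to $\frac d{dt}\|e\|^2$, because $\cA$ is skew-adjoint. In the second we commute $Y_2$ with $\cA$ by \eqref{comm} and use $\int a\overline e\,\overline e_x=-\frac12\int a_x\overline e^2$. We obtain
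\[
\frac d{dt}\|e\|^2\equiv-2\re\Big(i\int a\,\overline e\,|D|\overline e\,dx\Big).
\]
Let $\Theta=(\lambda^2+D^2)^{-1/2}$ with $\lambda=1+2\sup|a|$, and set
\[
\mathcal E=\|e\|^2+\re\int a\,\overline e\,\Theta\overline e\,dx\simeq\|e\|^2 .
\]
The right side of \eqref{e} is $\lesssim\|e\|+\|E\|$ in $H^{-1}$, and $a_t$ is bounded. Hence
\[
\frac d{dt}\int a\,\overline e\,\Theta\overline e\,dx\equiv i\int a\big((D^2\overline e)\,\Theta\overline e+\overline e\,\Theta D^2\overline e\big)dx\equiv2i\int a\,\overline e\,|D|\overline e\,dx .
\]
In the last step we integrated by parts twice and used that $\Theta D^2-|D|$ is bounded. So $\frac d{dt}\mathcal E\equiv0$, and Gronwall's inequality applies in both time directions.
\end{proof}

Let $A$ solve \eqref{INLS}, and put
\[
\widetilde A=A\exp\Big(-i\int_X^\infty|A|^2\Big).
\]
With $\rho=|A|^2$ and $\mathfrak j=\im(\overline AA_X)$, equation \eqref{INLS} gives $\partial_t\int_X^\infty\rho=2\mathfrak j+\rho^2$. Using $2\rho A_X=(\rho_X+2i\mathfrak j)A$, we find
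\begin{equation}\label{At}
(\partial_t-i\partial_X^2)\widetilde A=\widetilde A\,\cA|\widetilde A|^2 .
\end{equation}

\subsection{\textbf{Completion of the proofs}}

\begin{proof}[Proof of Proposition \ref{P}]
Assume first \eqref{boot}. Define $\widetilde Y$ by $Y(t,x)=e^{i\theta}\widetilde Y(t,X)$. By Lemma \ref{Lenv} and Galilean invariance, $\widetilde Y$ and $\widetilde Y_t$ are bounded in every $H^k$, and $\widetilde Y$ solves \eqref{At} up to an error $E$ with
\[
\|E\|\lesssim\|Y\,m(D)Z\|+\|VY\|+N^{-1/2}.
\]
If $f$ and $f_t$ are bounded in $L^2_x$ on $[0,t_*]$, then $\int\sup_t|f|^2dx\lesssim1$, because $\sup_t|f|^2\le|f(0)|^2+2\int|f||f_t|\,dt$. This applies to $\widetilde Y$ and, by \eqref{J}, to $m(D)Z$. With \eqref{k1} we obtain
\[
\int_0^{t_*}\big(\|Y\,m(D)Z\|^2+\|VY\|^2\big)dt\lesssim N^{-1}.
\]
So $\int_0^{t_*}\|E\|\,dt\lesssim N^{-1/2}$. At $t=0$, Lemma \ref{Lmean}, \eqref{YV} and \eqref{A0} give $\|\widetilde Y(0)-\widetilde A(0)\|\lesssim N^{-1/2}$. Lemma \ref{Lstab} now yields
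\[
\sup_{[0,t_*]}\|\widetilde Y-\widetilde A\|\lesssim N^{-1/2}.
\]
In particular $|q|^2-|A(t,X)|^2$ is $\lesssim N^{-1/2}$ in $L^1\cap L^2$. By Lemma \ref{Lmean}, $P_0F$ differs from $\Gamma-\int_X^\infty|A|^2$ by at most $CN^{-1/2}$. Since $q=\overline{\phi_0}Y+\cO(N^{-1/2})$, we conclude that
\begin{equation}\label{qA}
\big\|e^{-i\theta}q-e^{-i\Gamma}A(t,X)\big\|\lesssim N^{-1/2}.
\end{equation}
Estimates \eqref{P1} and \eqref{P2} follow from \eqref{qA}, \eqref{struct}, \eqref{u2} and Lemma \ref{Lmean}.

It remains to remove \eqref{boot}. Since $\Gamma_x=W$, the functions $e^{-i\Gamma(t)}A(t,\cdot-2Nt)$ are bounded in $H^1$ uniformly in $N$ and $t\le T_0$. Let $C_0$ bound their norms $|\cdot|_*$, and choose $C_*=2C_0+2$. For large $N$, \eqref{boot} holds strictly at $t=0$. As long as it holds, the difference in \eqref{qA} is bounded in $H^1$, and so it is $\lesssim N^{-1/4}$ in $|\cdot|_*$. By \eqref{struct},
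\[
|u|_*\le2C_0N^{1/2}+CN^{1/4}\le(C_*-1)N^{1/2}
\]
for $N\ge N_0$. By continuity, \eqref{boot} holds on all of $[0,t_*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{P} with $\cR=0$ and $t_*=T_0$. Returning to the original variables multiplies $L^2$ norms by $\epsilon^{1/2}$, so \eqref{P1} and \eqref{P2} give \eqref{est1} and \eqref{est2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $\gamma(y)=\int_y^\infty|A_0|^2$. Since $\Gamma(T)-\gamma\in H^1$, we have $\Gamma(T,X+2NT)\to0$ for each $X$ as $N\to\infty$. The first claim follows from \eqref{est1} and dominated convergence.

Let $A^\flat$ solve \eqref{INLS} with $A^\flat(0)=A_0$. By the first claim and the Riemann--Lebesgue lemma, the error made by $e^{i\vartheta}A^\flat$ tends to $\sqrt2\,\|A(T)-e^{i\vartheta}A^\flat(T)\|$, uniformly in $\vartheta$. This limit is continuous and periodic in $\vartheta$. If it vanished for some $\vartheta$, then \eqref{At} and Lemma \ref{Lstab} with $t_0=T$ would give $e^{i\gamma}A_0=e^{i\vartheta}A_0$. That is impossible, because $\gamma$ is strictly decreasing on any interval where $A_0\neq0$.
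\end{proof}

\section{\textbf{Modulation approximation for the Euler equations}}

\subsection{\textbf{The contour equation and its residual}}
We expand \eqref{Euler} around the flat layer; see \cite{HMSZ} for the corresponding equation without walls. We may assume $\mathsf H\ge4$. Let $m_{\mathsf H}(\xi)=|\xi|(\coth(\mathsf H|\xi|)-1)$. As a Fourier multiplier in $x$, the Green function of the channel is
\[
-\frac{e^{-|\xi||y-y'|}}{2|\xi|}+\mathcal G(\xi,y,y'),\qquad
\mathcal G=\frac{e^{-|\xi|(y+y')}}{2|\xi|}+m_{\mathsf H}(\xi)\frac{\sinh(\xi y)\sinh(\xi y')}{\xi^2}.
\]
The first term corresponds to the kernel $\frac1{4\pi}\log(z^2+(y-y')^2)$, where $z=x-x'$. Write
\[
\mathcal G(\xi,y,y')-\mathcal G(\xi,1,1)=\sum_{j+k\ge1}c_{jk}(\xi)(y-1)^j(y'-1)^k .
\]
The coefficients $c_{jk}=c_{kj}$ are real and even. Cauchy's estimates on $|y-1|,|y'-1|\le\frac12$ give, uniformly in $\mathsf H$,
\begin{equation}\label{cjk}
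|c_{jk}|+|(\xi c_{jk})'|\lesssim2^{j+k}.
\end{equation}
Let $\Phi(r)=\int_0^r\log(1+\tau^2)\,d\tau$. With $\eta=\eta(x)$ and $\eta'=\eta(x-z)$, we have
\[
\int_0^{\eta'}\log\Big(1+\frac{(\eta-\tau)^2}{z^2}\Big)d\tau=z\Phi\Big(\frac\eta z\Big)-z\Phi\Big(\frac{\eta-\eta'}z\Big).
\]
Moreover $\int z\Phi(\eta/z)\,dz=\pi\eta|\eta|$ and $\psi_0(1+\eta)=\frac12+\eta+\frac14(\eta^2-\eta|\eta|)$. We integrate the Green function over the region between $y'=1$ and $y'=1+\eta'$, with the sign of $\eta'$. For $\|\eta\|_{L^\infty}<\frac12$ this gives
\begin{align*}
\psi(x,1+\eta)={}&\frac12+\Big(1-\frac{1-e^{-2|D|}}{2|D|}+m_{\mathsf H}(D)\frac{\sinh^2D}{D^2}\Big)\eta+\frac{\eta^2}4\\
&+\sum_{j+k\ge1}\frac{\eta^jc_{jk}(D)\eta^{k+1}}{k+1}-\frac1{4\pi}\int z\Phi\Big(\frac{\eta-\eta'}z\Big)dz .
\end{align*}

Now put $\nu=\kappa\epsilon$ and $\eta(t,x)=-2\nu u(\nu^2t,\nu x)$. Then $\mathsf H=h/\nu$ and $m_{\mathsf H}(\nu\xi)=\nu m(\xi)$. Writing $u^{[z]}=(u-u(\cdot-z))/z$, we find that \eqref{Euler} becomes
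\begin{equation}\label{cont}
u_t+\partial_x\Big(M_\nu u-\frac{u^2}2+\sum_{j+k\ge1}\frac{u^jC_{jk}u^{k+1}}{k+1}+\mathcal S(u)\Big)=0 .
\end{equation}
Here
\begin{gather*}
C_{jk}=-2(-2\nu)^{j+k-1}c_{jk}(\nu D),\qquad
\mathcal S(u)=-\frac1{8\pi\nu^4}\int z\,\Phi\big(2\nu^2u^{[z]}\big)dz,\\
M_\nu(\xi)=\frac{\omega(\xi)}\xi+m(\xi)\frac{\sinh^2(\nu\xi)}{(\nu\xi)^2},\qquad
\omega(\xi)=\int_0^\xi\frac{1-e^{-2\nu|\xi'|}}\nu\,d\xi' .
\end{gather*}
The symbol of $C_{10}=C_{01}$ is $e^{-2\nu|\xi|}-m(\xi)\sinh(2\nu\xi)/\xi$. Hence
\begin{equation}\label{sym}
|M_\nu(\xi)-M(\xi)|\lesssim\nu\langle\xi\rangle^2,\qquad|C_{10}(\xi)-1|\lesssim\nu\langle\xi\rangle,\qquad|C_{10}'(\xi)|\lesssim\nu .
\end{equation}
We also have
\begin{equation}\label{quot}
\|u^{[z]}\|_{H^n}\lesssim\min\big(\langle z\rangle^{-1}\|u\|_{H^{n+1}},\ |z|^{-1}\|u\|_{H^n}\big),
\end{equation}
and $\Phi$ vanishes to third order at $0$. By \eqref{cjk}, \eqref{sym} and \eqref{quot}, equation \eqref{cont} has the form \eqref{eq} with
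\begin{equation}\label{res}
\|\cR\|_{H^s}\lesssim\nu\big(1+\|u\|_{H^{s+2}}\big)^3,
\end{equation}
provided that $\nu\|u\|_{H^{s+2}}$ is small.

\subsection{\textbf{Polynomial bounds for high derivatives}}
The bound \eqref{res} loses derivatives, and the usual energy estimate controls them only with a factor $\exp(CN^{3/2})$. We obtain a polynomial bound from a weighted energy of Kato's type \cite{Kato}, with a weight built from the solution.

\begin{lemma}\label{Lhigh}
Let $n\ge5$, let $R$ be large depending on $n,h,T_0$, and let $\nu\le R^{-4}$. Suppose that $u\in C([0,t_*];H^\infty)$, $t_*\le T_0$, solves \eqref{cont}, with $\|u(0)\|_{H^n}\le R$ and $\sup_t\|u\|_{H^{n-1}}\le R$. Then $\sup_t\|u\|_{H^n}\le R^6$.
\end{lemma}

\begin{proof}
\emph{Step 1: the equation for $f=\partial_x^nu$.} We have
\[
\partial_x\mathcal S(u)=\int g_z\,\big(u_x-u_x(\cdot-z)\big)dz,\qquad
g_z=-\frac{\log\big(1+4\nu^4(u^{[z]})^2\big)}{4\pi\nu^2}.
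\]
By \eqref{quot} and Moser's inequality,
\begin{gather*}
\|g_z\|_{W^{2,\infty}}+\|\partial_zg_z\|_{L^\infty}\lesssim\nu^2R^2\langle z\rangle^{-2},\\
\langle z\rangle\|g_z\|_{H^{n-1}}+|z|\,\|g_z\|_{H^n}\lesssim\nu^2R\langle z\rangle^{-1}\|u\|_{H^n}.
\end{gather*}
Apply $\partial_x^n$ and the Leibniz rule. When all derivatives fall on $g_z$, use $|u_x-u_x(\cdot-z)|\lesssim R\min(|z|,1)$. In the term $\int g_zf_x(\cdot-z)\,dz$, integrate by parts in $z$. This gives
\[
\Big\|\partial_x^{n+1}\mathcal S(u)-f_x\int g_z\,dz\Big\|\lesssim\nu^2R^2\|u\|_{H^n}.
\]
The terms with $n+1$ derivatives on one factor are collected in the operator
\begin{align*}
\mathcal Kf&=\mathcal Vf_x+\tfrac12\mathcal V_xf+\sum_{j+k\ge1}u^jC_{jk}\partial_x(u^kf),\\
\mathcal V&=-u+\sum_{j\ge1,\,k\ge0}\frac{j\,u^{j-1}C_{jk}u^{k+1}}{k+1}+\int g_z\,dz .
\end{align*}
Since $C_{jk}=C_{kj}$, the operator $\mathcal K$ is skew-symmetric. By \eqref{cjk} and \eqref{sym}, $\|\mathcal V\|_{W^{1,\infty}}\lesssim\nu R^2$.

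Consider the remaining terms that come from $u^2/2$ and from the series. Those in which every factor carries at most $n-1$ derivatives are $\lesssim R^2$ in $L^2$. Those with a factor $f$ and $j+k\ge2$ sum to $\lesssim\nu R^2\|f\|$. The others are multiples of
\[
u_xf,\qquad u_xC_{10}f,\qquad fC_{10}u_x,\qquad C_{10}(u_xf).
\]
By \eqref{sym} and \eqref{comm}, each of these is $\lesssim\|u_xf\|+\nu R\|f\|$. Finally, $\xi M_\nu(\xi)-\omega(\xi)$ is bounded. Altogether,
\begin{equation}\label{feq}
f_t+i\omega(D)f+\mathcal Kf=E,\qquad\|E\|\lesssim\|u_xf\|+\|f\|+R^2 .
\end{equation}

\emph{Step 2: the weighted energy.} Let $K=R^3$ and $\mu=K^{-1}\int_x^\infty u_x^2$. Then $0\le\mu\le1$ and $|\mu_x|_*+|\mu_{xx}|_*\lesssim R^{-1}$. Since $\|u_t\|_{H^1}\lesssim R^2$, we have $|\mu_t|\lesssim1$. By \eqref{cjk} and \eqref{comm}, $[\mathcal K,\mu]$ has norm $\lesssim R|\mu_x|_*\lesssim1$ on $L^2$.

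The function $\omega'$ is Lipschitz with constant $2$. By Taylor's formula in Fourier space, $i[\omega(D),\mu]-\mu_x\omega'(D)$ has norm $\lesssim|\mu_{xx}|_*$. Using \eqref{comm} once more, we obtain
\[
\int f\,i[\omega(D),\mu]f\,dx\le-K^{-1}\int(u_xf)\,\omega'(D)(u_xf)\,dx+C\|f\|^2 .
\]
We have $\omega'\ge0$. As $\nu K\le\frac12$, we also have $\omega'(\xi)\ge K$ for $|\xi|\ge K$. The part of $u_xf$ with frequencies $|\xi|\le K$ has norm $\lesssim K\|u_xf\|_{H^{-1}}\lesssim R^5$. Therefore \eqref{feq} gives
\begin{align*}
\frac d{dt}\int(1+\mu)f^2dx&\le-\|u_xf\|^2+C\big(\|f\|\|u_xf\|+\|f\|^2+R^{10}\big)\\
&\le C'\big(\|f\|^2+R^{10}\big).
\end{align*}
By Gronwall's inequality $\|f\|\lesssim R^5$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first note the local theory for fixed $\nu$. After applying $\partial_x^n$ to \eqref{cont}, at most $n+1$ factors in any term of the series are differentiated. So, by \eqref{cjk}, the series in Step 1 above converge for every $n$ as soon as $\nu\|u\|_{L^\infty}\le\frac18$. Step 1 and the skew-symmetry of $\mathcal K$ then give, for every $n\ge5$,
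\[
\frac d{dt}\|u\|_{H^n}\le C\big(n,\nu,\|u\|_{H^{n-1}}\big)\big(1+\|u\|_{H^n}\big).
\]
The same holds for the Friedrichs regularizations of \eqref{cont}. The standard compactness argument yields a local $H^\infty$ solution with the initial value in \eqref{eq}. It continues as long as $\|u\|_{H^4}$ stays bounded and $\nu\|u\|_{L^\infty}\le\frac1{16}$.

Suppose that $\|u\|_{H^4}\le N^6$ on $[0,t_*]\subset[0,T_0]$. Set $R_4=N^6$ and $R_n=R_{n-1}^6$, and fix $p$ by $N^p=R_{s+2}^4$. Thus $p$ depends only on $s$, and $\nu\le\kappa\le N^{-p}$. Since $\|u(0)\|_{H^n}\lesssim N^{n+1/2}$, Lemma \ref{Lhigh} applies successively for $n=5,\dots,s+2$ when $N$ is large. It gives $\|u\|_{H^{s+2}}\le R_{s+2}$ on $[0,t_*]$. By \eqref{res}, $\|\cR\|_{H^s}\lesssim R_{s+2}^{-1}$, so \eqref{force} holds.

Proposition \ref{P} now gives $\|u\|_{H^4}\le CN^{9/2}\le\frac12N^6$ on $[0,t_*]$. By continuity, the solution exists on $[0,T_0]$ and satisfies \eqref{P1} and \eqref{P2} there. These are \eqref{est1} and \eqref{est2} for $U(t,x)=\epsilon u(\epsilon^2t,\epsilon x)$, and $\eta(t,x)=-2\kappa U(\kappa^2t,\kappa x)$.
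\end{proof}

\end{document}
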